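\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\EHF}{\mathcal{E}^{\rm HF}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\loc}{{\rm loc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Hartree-Fock minimizers for pseudorelativistic atoms]
{Hartree-Fock minimizers for pseudorelativistic atoms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dall'Acqua, {\O}stergaard S{\o}rensen, and Stockmeyer proved that a
pseudorelativistic atom with $Z\alpha<2/\pi$ and $N<Z+1$ has a Hartree-Fock
ground state, whose orbitals are smooth off the nucleus and decay
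exponentially. We give a short, elementary proof of their theorem. Existence
requires no information on essential spectra. Smoothness and pointwise decay
both follow from one integral equation with a positive kernel, without
pseudodifferential calculus or analytic perturbation theory.
\end{abstract}

\maketitle

\section{Introduction and results}

Consider $N$ electrons with relativistic kinetic energy in the field of a point
nucleus of charge $Z>0$. In atomic units their Hamiltonian is
\begin{equation*}
 H=\sum_{j=1}^N\alpha^{-1}\big\{T(-{\rm i}\nabla_j)-V(x_j)\big\}
 +\sum_{1\le i<j\le N}\frac1{|x_i-x_j|}\,.
\end{equation*}
Here $\alpha>0$ is the fine structure constant and, with $m:=\alpha^{-1}$,
\[
 E(p)=\sqrt{|p|^2+m^2}\,,\qquad T(p)=E(p)-m\,,\qquad V(x)=\frac{Z\alpha}{|x|}\,.
\]
The Hartree-Fock energy $E^{\rm HF}(N,Z,\alpha)$ is the infimum of the
expectation of $H$ over normalized Slater determinants.

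For non-relativistic atoms, Lieb and Simon \cite{LS} showed that this infimum is
attained when $N<Z+1$, and that the orbitals decay exponentially. The
pseudorelativistic version, Theorem~\ref{thm} below, is due to Dall'Acqua,
{\O}stergaard S{\o}rensen, and Stockmeyer \cite{DSS}. Enstedt and Melgaard
\cite{EM} later obtained ground and excited states by critical point theory,
and the orbitals were shown to be real analytic off the nucleus in \cite{DFSS}.
Both of these papers use results of \cite{DSS}. For the decay of eigenfunctions
of linear relativistic Schr\"odinger operators, without exchange term, see
\cite{CMS,KSS}.

Our purpose is to prove the whole of Theorem~\ref{thm} directly. Apart from
textbook facts on Sobolev spaces, quadratic forms and the Coulomb kernel, we
use only the inequalities of Kato \cite[(5.33), p.~307]{Kato} and Hardy: for
all $x\in\R^3$,
\begin{equation}\label{eq:KH}
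 \int\frac{|u(y)|^2}{|x-y|}\,dy\le\frac\pi2\int|p|\,|\hat u(p)|^2\,dp\,,
 \qquad
 \int\frac{|u(y)|^2}{|x-y|^2}\,dy\le4\int|\nabla u(y)|^2\,dy\,,
\end{equation}
for $u\in H^{1/2}$ and $u\in H^1$, respectively.

We now fix the setting. Orbitals are functions from $\R^3$ to $\C^q$, where $q$
is the number of spin states. The scalar product $(\,\cdot\,,\cdot\,)$ of $L^2$
is linear in the second entry, and $\|\cdot\|$ is its norm. We write $E$ and
$T$ also for the Fourier multipliers, and $\mathfrak b[u]=\mathfrak b[u,u]$ for
a Hermitian form $\mathfrak b$. Throughout,
\[
 \theta:=\tfrac\pi2Z\alpha<1\,.
\]
By \eqref{eq:KH}, the form
$\fh_0[u,v]=(T^{1/2}u,T^{1/2}v)-(V^{1/2}u,V^{1/2}v)$ is bounded on $H^{1/2}$,
and
\begin{equation}\label{eq:coercive}
 \fh_0[u]\ge(1-\theta)\|E^{1/2}u\|^2-m\|u\|^2\ge-\theta m\|u\|^2\,.
\end{equation}
For $u,v\in H^{1/2}$ we also define the Coulomb potential
\begin{equation}\label{eq:U}
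 U[u,v](x)=\int\frac{\overline{u(y)}\cdot v(y)}{|x-y|}\,dy\,,\qquad
 \|U[u,v]\|_\infty\le\frac\pi2\|E^{1/2}u\|\,\|E^{1/2}v\|\,,
\end{equation}
where the bound follows from \eqref{eq:KH}, and the pair energy
\begin{align*}
 \fw(u,v)&=\frac\alpha2\iint
 \frac{|u(x)\otimes v(y)-v(x)\otimes u(y)|^2}{|x-y|}\,dx\,dy\\
 &=\alpha\,(v,U[u,u]v)-\alpha\,(v,U[u,v]u)\,.
\end{align*}
Since the Coulomb kernel is positive definite,
\begin{equation}\label{eq:w}
 0\le\fw(u,v)\le\alpha\,(v,U[u,u]v)\,,\qquad \fw(u,u)=0\,.
\end{equation}

Let $\cA$ be the set of trace class operators $\gamma=\sum_j\lambda_j\pr{u_j}$,
with $0\le\lambda_j\le1$ and orthonormal $u_j\in H^{1/2}$, for which
$\Tr[E\gamma]:=\sum_j\lambda_j\|E^{1/2}u_j\|^2$ is finite. Put
$\rho_\gamma=\sum_j\lambda_j|u_j|^2$, and let $|\gamma(x,y)|$ be the
Hilbert-Schmidt norm of the $q\times q$ matrix kernel of $\gamma$. The
Hartree-Fock functional on $\cA$ is
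\begin{align*}
 \EHF(\gamma)&=\alpha^{-1}\Big\{\Tr[E\gamma]-m\Tr[\gamma]-\int V\rho_\gamma\Big\}\\
 &\quad+\frac12\iint
 \frac{\rho_\gamma(x)\rho_\gamma(y)-|\gamma(x,y)|^2}{|x-y|}\,dx\,dy\,.
\end{align*}
All terms are finite by \eqref{eq:KH}. Expanding them gives
\begin{equation}\label{eq:pair}
 \alpha\,\EHF(\gamma)=\sum_j\lambda_j\fh_0[u_j]
 +\sum_{i<j}\lambda_i\lambda_j\fw(u_i,u_j)\,,
\end{equation}
with absolutely convergent series. The expansion does not use orthonormality,
so \eqref{eq:pair} also holds for any representation of $\gamma$ as a finite
sum $\sum_j\lambda_j\pr{u_j}$ with $u_j\in H^{1/2}$. The expectation of $H$ in
a Slater determinant equals $\EHF(P)$, where $P$ projects onto the span of the
orbitals. Thus $E^{\rm HF}(N,Z,\alpha)$ is the infimum of $\EHF$ over the
projections of rank $N$ in $\cA$.

For a projection $P=\sum_{j=1}^n\pr{u_j}\in\cA$, the direct and exchange
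operators are
\[
 R_Pv=\sum_{j=1}^nU[u_j,u_j]\,v\,,\qquad K_Pv=\sum_{j=1}^nU[u_j,v]\,u_j\,.
\]
By \eqref{eq:U} and \eqref{eq:w}, $R_P-K_P$ is bounded and non-negative. Hence,
by \eqref{eq:coercive}, the form
$\fh_P[u,v]=\fh_0[u,v]+\alpha(u,(R_P-K_P)v)$ is closed and bounded below on
$H^{1/2}$. The associated self-adjoint operator $h_P$ is the Hartree-Fock
operator. Note that
\begin{equation}\label{eq:hP}
 \fh_P[v]=\fh_0[v]+\sum_{j=1}^n\fw(u_j,v)\,.
\end{equation}
Finally, for $-m<\varepsilon<0$ set
$\nu_\varepsilon=\sqrt{-\varepsilon(2m+\varepsilon)}$.

\begin{theorem}[\cite{DSS}]\label{thm}
Suppose that $Z\alpha<2/\pi$ and that $N$ is a positive integer with $N<Z+1$.
Then there is a projection $\gamma^{\rm HF}\in\cA$ of rank $N$ with
\begin{align}
 \EHF(\gamma^{\rm HF})=E^{\rm HF}(N,Z,\alpha)
 &=\inf\{\EHF(\gamma)\,|\,\gamma\in\cA,\ \gamma^2=\gamma,\ \Tr[\gamma]=N\}
 \notag\\
 &=\inf\{\EHF(\gamma)\,|\,\gamma\in\cA,\ \Tr[\gamma]=N\}\label{eq:inf}\\
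 &=\inf\{\EHF(\gamma)\,|\,\gamma\in\cA,\ \Tr[\gamma]\le N\}\,.\notag
\end{align}
Its range has an orthonormal basis $\varphi_1,\dots,\varphi_N\in H^{1/2}$ with
the following properties.
\begin{itemize}
\item[(i)] $h_{\gamma^{\rm HF}}\varphi_i=\varepsilon_i\varphi_i$, where
$-\alpha^{-1}<\varepsilon_1\le\dots\le\varepsilon_N<0$ are the $N$ lowest
eigenvalues of $h_{\gamma^{\rm HF}}$.
\item[(ii)] Each $\varphi_i$ belongs to $C^\infty(\R^3\setminus\{0\};\C^q)$.
\item[(iii)] Given $r>0$ and $\beta<\nu_{\varepsilon_N}$, there is $C>0$ such
that $|\varphi_i(x)|\le Ce^{-\beta|x|}$ for all $i$ and all $|x|\ge r$.
\end{itemize}
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item[(i)] In \cite{DSS} existence is proved by weak compactness in the set of
density matrices, together with a spectral analysis of the one-body and
Hartree-Fock operators. The cases $N<Z$ and $Z\le N<Z+1$ are treated
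separately. We take weak limits of at most $N$ orbitals and vary one orbital
at a time. This is the strategy of \cite{LS}, and it needs no case
distinction.
\item[(ii)] Lemma~\ref{lem:round} is Lieb's variational principle \cite{Lieb},
proved by Bach's concavity argument \cite{Bach}. Lemma~\ref{lem:lsc} is known:
in \cite{DSS} and \cite{Lewin} it is derived from the compactness of the
negative part of $T-V$. We get it directly from a splitting of momenta like
that in \cite[Appendix~A]{DSS}. For the identification of the occupied levels,
compare \cite{BLLS}.
\item[(iii)] The main simplification concerns parts (ii) and (iii) of the
theorem. In \cite{DSS}, smoothness rests on the pseudodifferential calculus.
Decay is first proved in $L^2$, using analytic families of sectorial forms and
O'Connor's lemma, and is then made pointwise by commutator estimates and an
$L^p$ bootstrap. We observe instead that $V\varphi_i\in L^1+L^2$ for every
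$Z\alpha<2/\pi$, so the equation can be inverted without any cut-off.
Smoothness follows by a short induction. Pointwise decay follows from the
resolvent identity, with no weighted estimate beforehand.
\item[(iv)] The tools for these two parts have precedents. The exchange term
is viewed as a matrix potential in \cite{LS,DSS}, and the kinetic energy is
inverted in \cite{DSS,DFSS}. Reading off decay from an integral equation goes
back to Slaggie and Wichmann \cite{SW}. Positivity of the relativistic Green's
function and comparison at a shifted energy are used for scalar equations in
\cite{CMS,Amb}. The integral in \eqref{eq:stieltjes} is a case of Kato's
formula for resolvents of fractional powers \cite{Kato60}.
\item[(v)] As in \cite{DSS}, the proof also covers the other eigenfunctions of
$h_{\gamma^{\rm HF}}$; see Remark~\ref{rem:other}.
\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{thm}}

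\subsection{Existence of the Hartree-Fock minimizer}

Let $I$ denote the last infimum in \eqref{eq:inf}. It is finite by
\eqref{eq:coercive}, \eqref{eq:w} and \eqref{eq:pair}. We deduce
\eqref{eq:inf} and part (i) from three lemmas, whose proofs follow afterwards.

\begin{lemma}\label{lem:round}
If $\gamma\in\cA$ has finite rank and $\Tr[\gamma]\le N$, then
$\EHF(P)\le\EHF(\gamma)$ for some projection $P\in\cA$ of rank at most $N$.
\end{lemma}

\begin{lemma}\label{lem:lsc}
If $u_\ell\rightharpoonup u$ weakly in $H^{1/2}$, then
$\liminf_{\ell}\fh_0[u_\ell]\ge\fh_0[u]$.
\end{lemma}

\begin{lemma}\label{lem:bind}
If $Q\in\cA$ is a projection of rank $n<Z$, then there is a normalized
$u\in H^{1/2}$ with $Qu=0$ and $\fh_Q[u]<0$.
\end{lemma}

\begin{proof}[Proof of \eqref{eq:inf} and of Theorem~\ref{thm}\,{\rm(i)}]
\emph{Step 1: $I$ is attained at a projection.}
By \eqref{eq:pair}, the energy of $\gamma\in\cA$ is the limit of the energies
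of its truncations $\sum_{j\le n}\lambda_j\pr{u_j}$. Lemma~\ref{lem:round}
therefore gives projections $P_\ell\in\cA$ of rank at most $N$ with
$\EHF(P_\ell)\to I$. Along a subsequence the rank is a constant $n$, and we
write $P_\ell=\sum_{i=1}^n\pr{u_i^\ell}$ with orthonormal $u_i^\ell$. These are
bounded in $H^{1/2}$, by \eqref{eq:coercive} and $\fw\ge0$. By Rellich's
theorem we may assume that $u_i^\ell\to u_i$ weakly in $H^{1/2}$ and almost
everywhere.

Let $\gamma=\sum_{i=1}^n\pr{u_i}$. Bessel's inequality gives
\[
 0\le(v,\gamma v)=\lim_{\ell\to\infty}\sum_{i=1}^n|(u_i^\ell,v)|^2\le\|v\|^2
 \qquad(v\in L^2)\,,
\]
so $\gamma\in\cA$ and $\Tr[\gamma]\le N$. In \eqref{eq:pair}, apply
Lemma~\ref{lem:lsc} to the first sum and Fatou's lemma to the second. This
yields $\EHF(\gamma)\le I$. By Lemma~\ref{lem:round} again, there is a
projection $P\in\cA$ of rank at most $N$ with $\EHF(P)=I$.

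\emph{Step 2: $P$ has rank $N$.}
If $Q\in\cA$ is a projection and $u\in H^{1/2}\cap\ker Q$ is normalized, then
\eqref{eq:pair} and \eqref{eq:hP} give
\begin{equation}\label{eq:add}
 \alpha\,\EHF(Q+\pr u)=\alpha\,\EHF(Q)+\fh_Q[u]\,.
\end{equation}
If $P$ had rank at most $N-1<Z$, Lemma~\ref{lem:bind} and \eqref{eq:add} would
produce a projection of rank at most $N$ with energy below $I$. So $P$ has
rank $N$. It lies in each of the three nested sets in \eqref{eq:inf} and
minimizes over the largest. This proves \eqref{eq:inf} with
$\gamma^{\rm HF}=P$.

\emph{Step 3: The Hartree-Fock equations.}
Choose an orthonormal basis $\varphi_1,\dots,\varphi_N$ of $\Ran P$ with
$\fh_P[\varphi_j,\varphi_i]=\varepsilon_i\delta_{ij}$ and
$\varepsilon_1\le\dots\le\varepsilon_N$. Let $Q_i=P-\pr{\varphi_i}$. By
\eqref{eq:hP} and \eqref{eq:w}, the form $\fh_P-\fh_{Q_i}$ is non-negative and
vanishes at $\varphi_i$. The Cauchy-Schwarz inequality for this form shows that
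\begin{equation}\label{eq:same}
 \fh_P[v,\varphi_i]=\fh_{Q_i}[v,\varphi_i]\qquad(v\in H^{1/2})\,.
\end{equation}
In particular $\fh_{Q_i}[\varphi_i]=\varepsilon_i$. Since $P$ is a minimizer,
\eqref{eq:add} with $Q=Q_i$ implies
\begin{equation}\label{eq:min}
 \fh_{Q_i}[v]\ge\varepsilon_i\|v\|^2\qquad(v\in H^{1/2}\cap\ker Q_i)\,,
\end{equation}
with equality at $v=\varphi_i$. As $Q_i$ has rank $N-1<Z$,
Lemma~\ref{lem:bind} gives $\varepsilon_i<0$. Also
$\varepsilon_i\ge-\theta m>-m$ by \eqref{eq:coercive}.

Taking the first variation in \eqref{eq:min} and using \eqref{eq:same}, we find
$\fh_P[v,\varphi_i]=\varepsilon_i(v,\varphi_i)$ for $v\in H^{1/2}\cap\ker P$.
The same identity holds for $v\in\Ran P$ by the choice of basis, and hence for
all $v\in H^{1/2}$. This means that $h_P\varphi_i=\varepsilon_i\varphi_i$.
Finally, \eqref{eq:min} gives
$\fh_P[v]\ge\fh_{Q_N}[v]\ge\varepsilon_N\|v\|^2$ for $v\in H^{1/2}\cap\ker P$.
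So $\varepsilon_1,\dots,\varepsilon_N$ are the $N$ lowest eigenvalues of $h_P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Keep the eigenfunctions $u_1,\dots,u_n$ of $\gamma$ fixed, and minimize
\eqref{eq:pair} over the compact set of $\lambda\in[0,1]^n$ with
$\sum_j\lambda_j\le N$. Pick a minimizer with as few entries in $(0,1)$ as
possible. We claim that it has none.

If $\lambda_i,\lambda_j\in(0,1)$ with $i\ne j$, replace them by
$\lambda_i+t,\lambda_j-t$. The energy is concave in $t$, because the
coefficient of $t^2$ in \eqref{eq:pair} is $-\fw(u_i,u_j)\le0$. If $\lambda_i$
is the only entry in $(0,1)$, replace it by $\lambda_i+t$. The energy is then
affine in $t$, and all values $\lambda_i+t\in[0,1]$ are admissible because $N$
is an integer. In both cases a concave function of $t$ has an interior minimum,
and so is constant. Moving $t$ until an entry reaches $0$ or $1$ contradicts
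the choice of the minimizer.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lsc}]
Put $v_\ell=u_\ell-u$. As $\fh_0$ is bounded on $H^{1/2}$, we have
$\fh_0[u_\ell]=\fh_0[u]+\fh_0[v_\ell]+o(1)$. Choose $\delta>0$ with
$(1+\delta)\theta<1$, and then $M$ with $(1+\delta)\theta|p|\le T(p)$ for
$|p|\ge M$. Split $v_\ell=v_\ell^<+v_\ell^>$ into the parts with momenta
$|p|<M$ and $|p|\ge M$. By Kato's inequality,
$(1+\delta)\int V|v_\ell^>|^2\le\|T^{1/2}v_\ell\|^2$. Since
$|v_\ell|^2\le(1+\delta)|v_\ell^>|^2+(1+\delta^{-1})|v_\ell^<|^2$, it follows
that
\[
 \fh_0[v_\ell]\ge-(1+\delta^{-1})\int V|v_\ell^<|^2\,.
\]
The functions
$v_\ell^<(x)=(2\pi)^{-3/2}\int_{|p|<M}e^{{\rm i}p\cdot x}\hat v_\ell(p)\,dp$
are uniformly bounded, and they tend to zero pointwise because
$v_\ell\rightharpoonup0$. So $\int_{|x|<L}V|v_\ell^<|^2\to0$ for every $L$, by
dominated convergence. The integral over $|x|\ge L$ is at most
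$Z\alpha L^{-1}\sup_\ell\|v_\ell\|^2$. Letting $L\to\infty$, we get
$\liminf_\ell\fh_0[v_\ell]\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bind}]
By Newton's theorem, the mean of $|x-y|^{-1}$ over the sphere $|x|=s$ is
$1/\max\{s,|y|\}\le1/s$. Hence $(u,R_Qu)\le n\int|u|^2/|x|$ for radial $u$.
Let $X$ be an $(n+1)$-dimensional space of radial functions in $C_0^\infty$,
and put $u_L(x)=L^{-3/2}u(x/L)$. From \eqref{eq:w} and
$T(p)\le\alpha|p|^2/2$ we get, for $u\in X$,
\[
 \fh_Q[u_L]\le\frac{\alpha}{2L^2}\|\nabla u\|^2
 -\frac{\alpha(Z-n)}{L}\int\frac{|u(x)|^2}{|x|}\,dx\,.
\]
The unit sphere of $X$ is compact, so for large $L$ the right side is negative
on all of it. Since $\dim X>n$, some $u$ on this sphere satisfies $Qu_L=0$.
\end{proof}

\subsection{Regularity of the Hartree-Fock orbitals}\label{sec:reg}

The next lemma contains all that we need to know about the non-local operator
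$T$. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:G}
For $-m<\varepsilon<0$, the operator $(T-\varepsilon)^{-1}$ is convolution with
a positive function $G_\varepsilon\in L^1(\R^3)$. This function is smooth off
the origin, and for every multi-index $a$ and every $r>0$,
\begin{equation}\label{eq:Gbound}
 |\partial^aG_\varepsilon(x)|\le C_{a,r,\varepsilon}\,e^{-\nu_\varepsilon|x|}
 \qquad(|x|\ge r)\,.
\end{equation}
\end{lemma}

Testing the equation $h_P\varphi_i=\varepsilon_i\varphi_i$ against Schwartz
functions gives $(T-\varepsilon_i)\varphi_i=F_i$ in the sense of tempered
distributions, where
\begin{equation}\label{eq:F}
 F_i=V\varphi_i+\alpha\sum_{j=1}^N
 \big(U[\varphi_j,\varphi_i]\,\varphi_j-U[\varphi_j,\varphi_j]\,\varphi_i\big)\,.
\end{equation}
The potentials $U[\varphi_j,\varphi_i]$ are bounded and $V\in L^2+L^\infty$, so
$F_i\in L^1+L^2$. Thus $(T(p)-\varepsilon_i)\hat\varphi_i(p)=\hat F_i(p)$ is an
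identity between functions, and
\begin{equation}\label{eq:integral}
 \varphi_i=G_{\varepsilon_i}*F_i\qquad\text{almost everywhere}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm}\,{\rm(ii)}]
Let $\Omega=\R^3\setminus\{0\}$. We show by induction on $k\ge0$ that all
$\varphi_i$ lie in $H^k_\loc(\Omega)$; Sobolev's embedding theorem then gives
the claim. The case $k=0$ is clear.

Assume the statement for $k$. By Lemma~\ref{lem:U} in the appendix,
$U[\varphi_j,\varphi_i]\in W^{k,\infty}_\loc(\Omega)$. Since $V$ is smooth in
$\Omega$, it follows that $F_i\in H^k_\loc(\Omega)$. Let $B$ be an open ball
with closure in $\Omega$, and take $\chi\in C_0^\infty(\Omega)$ equal to $1$ on
$B$. By \eqref{eq:integral},
\[
 \varphi_i=G_{\varepsilon_i}*(\chi F_i)+G_{\varepsilon_i}*\big((1-\chi)F_i\big)\,.
\]
The first term is in $H^{k+1}(\R^3)$, because $\chi F_i\in H^k(\R^3)$ and
$(T(p)-\varepsilon_i)^{-1}\le C(1+|p|)^{-1}$. The second term is smooth in $B$
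by Lemma~\ref{lem:off}. Hence $\varphi_i\in H^{k+1}_\loc(\Omega)$.
\end{proof}

\subsection{Exponential decay of the Hartree-Fock orbitals}\label{sec:decay}

The idea is to raise the energy in \eqref{eq:integral} slightly. The term
gained in this way absorbs the potentials outside a large ball.

\begin{proof}[Proof of Theorem~\ref{thm}\,{\rm(iii)}]
Set
\[
 f=\sum_i|\varphi_i|\,,\qquad
 W=V+2\alpha\sum_{i,j}\big|U[\varphi_j,\varphi_i]\big|\,.
\]
Then $\sum_i|F_i|\le Wf$ by \eqref{eq:F}. By Lemma~\ref{lem:U}, $W-V$ is
bounded and $W(x)\to0$ as $|x|\to\infty$.

Given $\beta<\nu_{\varepsilon_N}$, choose $\eta\in(\varepsilon_N,0)$ with
$\nu_\eta>\beta$, and let $\delta=\eta-\varepsilon_N>0$. The resolvent identity
reads
$G_\eta=G_{\varepsilon_i}+(\eta-\varepsilon_i)\,G_\eta*G_{\varepsilon_i}$.
Convolve it with $|F_i|$. The kernels are positive, and
$G_{\varepsilon_i}*|F_i|\ge|\varphi_i|$ by \eqref{eq:integral}. Therefore
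\[
 G_\eta*|F_i|\ge|\varphi_i|+\delta\,G_\eta*|\varphi_i|\,.
\]
All these functions are in $L^1+L^2$, so they are finite almost everywhere.
Summing over $i$ and rearranging, we obtain
\begin{equation}\label{eq:compare}
 f\le G_\eta*\big((W-\delta)f\big)\le G_\eta*g\,,\qquad
 g:=\max\{W-\delta,0\}\,f\,.
\end{equation}
The function $g$ vanishes outside some ball $|y|\le L$. It is integrable,
because $W\in L^2_\loc$ and $f\in L^2$. So \eqref{eq:compare} and
\eqref{eq:Gbound} give
\[
 f(x)\le C\,\|g\|_{L^1}\,e^{-\nu_\eta(|x|-L)}
 \qquad\text{for almost all }|x|\ge L+1\,.
\]
By part (ii), $f$ is continuous off the origin. Hence this bound holds for all
$|x|\ge L+1$, and $f$ is bounded on $r\le|x|\le L+1$. As $\nu_\eta>\beta$, the
proof of Theorem~\ref{thm} is complete.
\end{proof}

\begin{remark}\label{rem:other}
Let $h_P\varphi_0=\varepsilon_0\varphi_0$ be any eigenfunction, and define
$F_0$ by \eqref{eq:F} with $i=0$. Then
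$\varphi_0=G_{\varepsilon_1}*(F_0+(\varepsilon_0-\varepsilon_1)\varphi_0)$, and
the induction of Section~\ref{sec:reg}, run for $i=0,\dots,N$, shows that
$\varphi_0$ is smooth off the origin. If
$\varepsilon_N\le\varepsilon_0<0$, then also
$\varphi_0=G_{\varepsilon_0}*F_0$. Including $i=0$ in the sums of
Section~\ref{sec:decay}, with $\eta\in(\varepsilon_0,0)$ and
$\delta=\eta-\varepsilon_0$, gives the bound in (iii) for $\varphi_0$ and every
$\beta<\nu_{\varepsilon_0}$.
\end{remark}

\appendix
\section{Lemmata on convolution kernels}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
Let $\mu=m+\varepsilon\in(0,m)$ and $\nu=\nu_\varepsilon=\sqrt{m^2-\mu^2}$. For
real $E>\mu$,
\begin{equation}\label{eq:stieltjes}
 \frac1{E-\mu}=\frac{2\mu}{E^2-\mu^2}+\frac1{E+\mu}
 =\frac{2\mu}{E^2-\mu^2}
 +\frac2\pi\int_0^\infty\frac{t^2}{t^2+\mu^2}\,\frac{dt}{t^2+E^2}\,,
\end{equation}
where the integral is evaluated by partial fractions. For $E=E(p)$ the left
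side is $(T(p)-\varepsilon)^{-1}$, and $E^2-\mu^2=|p|^2+\nu^2$. The Yukawa
potential $Y_\kappa(x)=e^{-\kappa|x|}/(4\pi|x|)$ satisfies
$\int e^{-{\rm i}p\cdot x}Y_\kappa(x)\,dx=(|p|^2+\kappa^2)^{-1}$. We therefore
define
\[
 G_\varepsilon=2\mu\,Y_\nu
 +\frac2\pi\int_0^\infty\frac{t^2}{t^2+\mu^2}\,Y_{\sqrt{m^2+t^2}}\;dt>0\,.
\]
Tonelli's theorem and \eqref{eq:stieltjes} at $p=0$ give
$\int G_\varepsilon=1/|\varepsilon|$. Fubini's theorem then gives
$\int e^{-{\rm i}p\cdot x}G_\varepsilon(x)\,dx=(T(p)-\varepsilon)^{-1}$ for all
$p$. For $|x|\ge r$ and $\kappa\ge\nu$,
\[
 |\partial^aY_\kappa(x)|\le C_{a,r}(1+\kappa)^{|a|}e^{-\kappa|x|}
 \le C_{a,r}(1+\kappa)^{|a|}e^{-(\kappa-\nu)r}\,e^{-\nu|x|}\,.
\]
With $\kappa=\sqrt{m^2+t^2}$ the right side is integrable in $t$. So we may
differentiate under the integral sign, and \eqref{eq:Gbound} follows.
\end{proof}

\begin{lemma}\label{lem:off}
Let $F$ vanish on an open ball $B$. If $F\in L^1$, then $|\cdot|^{-1}*F$ is
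smooth in $B$. If $F\in L^1+L^2$, then $G_\varepsilon*F$ is smooth in $B$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the kernel in question. Take $\zeta\in C_0^\infty$ supported in
$|x|<r$ and equal to $1$ near $0$. At points of $B$ farther than $r$ from
$\partial B$, we have $\Gamma*F=((1-\zeta)\Gamma)*F$. The function
$(1-\zeta)\Gamma$ is smooth, and it and all its derivatives are bounded. For
$\Gamma=G_\varepsilon$ they are also in $L^2$, by \eqref{eq:Gbound}. Hence
$((1-\zeta)\Gamma)*F$ is smooth. Since $r>0$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:U}
For $u,v\in H^{1/2}$, the function $U[u,v]$ is bounded and tends to zero at
infinity. If moreover $u,v\in H^k_\loc(\Omega)$ for an open set $\Omega$ and an
integer $k\ge0$, then $U[u,v]\in W^{k,\infty}_\loc(\Omega)$.
\end{lemma}

\begin{proof}
The first claim is clear for $u,v\in C_0^\infty$, and extends to $H^{1/2}$ by
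density and the uniform bound in \eqref{eq:U}. It contains the case $k=0$ of
the second claim.

Let $k\ge1$, let $B$ be an open ball with closure in $\Omega$, and take a real
$\chi\in C_0^\infty(\Omega)$ equal to $1$ on $B$. By Lemma~\ref{lem:off},
$U[u,v]-U[\chi u,\chi v]$ is smooth in $B$. By Leibniz' rule, a derivative of
$U[\chi u,\chi v]$ of order at most $k$ is a sum of terms
$U[\partial^a(\chi u),\partial^b(\chi v)]$ with $|a|+|b|\le k$. In each term,
one of $|a|,|b|$ is at most $k-1$. So one of the two arguments is in $H^1$ and
the other is in $L^2$. Such a term is bounded, by the Cauchy-Schwarz inequality
and Hardy's inequality \eqref{eq:KH}.
\end{proof}

\end{document}
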